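\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{subsection}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corA}{Corollary A}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gh}{gh}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Der}{Der}
\newcommand{\RZ}{\mathcal N}
\newcommand{\II}{\mathcal I}
\newcommand{\RR}{\mathcal R}
\newcommand{\oo}{\mathcal O}
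\newcommand{\WW}{\mathbb W}
\newcommand{\Fr}{\mathbf F}
\newcommand{\Fd}{\dot{\mathbf F}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ee}{\mathbf e}
\newcommand{\Art}{\mathrm{Art}}

\title{Local rings in the arithmetic fundamental lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The geometric side of W. Zhang's arithmetic fundamental lemma is the intersection of a special cycle with the fixed locus of an automorphism $g$ of a unitary Rapoport--Zink space. Rapoport--Terstiege--Zhang and Li--Zhu showed that its local rings are $k[X]/X^c$ when the signature is $(1,n-1)$, $g$ is minuscule and $p>c$. We give closed formulas for its local equations for every $g$, every signature and every odd $p$. At a class of points which covers both the minuscule case and the case of maximal orders, we present the local ring by two kinds of polynomial relations. In the minuscule case it degenerates to the cohomology ring of a product of Grassmannians. It is isomorphic to that ring when the residue field is large, and in general not otherwise.
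\end{abstract}

\maketitle

\section{Introduction}

\subsection{The arithmetic fundamental lemma and its local rings}
The \emph{arithmetic fundamental lemma} (AFL) of W. Zhang \cite{Zh12} equates the derivative of an orbital integral with an intersection number on a unitary Rapoport--Zink space of signature $(1,n-1)$. For odd $p$ it is now a theorem \cite{Zh21, MZ, ZZ}. The proofs are global, and what they compute is an Euler characteristic.

Much less is known about the intersection as a scheme. Over $\mathbb Q_p$, in the minuscule case and for large $p$, Rapoport--Terstiege--Zhang \cite[Theorem 9.5]{RTZ} proved that its local rings are $k[X]/X^c$ for an explicit integer $c$. Li--Zhu \cite[Theorem A]{LZ} gave a short proof under the assumption $p>c$. He--Li--Zhu \cite{HLZ} then computed the total length in the minuscule case over every $p$-adic field with $p$ odd, by the Lefschetz trace formula. The subject of this paper is the local rings themselves, in arbitrary signature and for elements which need not be minuscule.

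\subsection{The main results}\label{ss:main}
Let $p$ be an odd prime and let $F/\mathbb Q_p$ be a finite extension, with uniformizer $\pi$ and residue field $\mathbb F_q$. Let $K$ be the completed maximal unramified extension of $F$, with ring of integers $W$, residue field $k$ and Frobenius $\sigma$. Let $E\subseteq K$ be the quadratic extension of $F$, and fix $\delta\in\oo_E^\times$ with $\sigma(\delta)=-\delta$. A subscript $W$ denotes base change from $\oo_E$ to $W$.

Fix $r\ge1$, $s\ge0$ and $n=r+s$. Let $\RZ$ be the unitary Rapoport--Zink space of signature $(r,s)$, and let $(C,\{\cdot,\cdot\})$ be its $n$-dimensional Hermitian space of special quasi-homomorphisms (see \S\ref{s:RZ}). For $u\in C$ and $g\in\mathrm U(C)$ we consider
$$\II=\mathcal Z(u)\cap\RZ^g,$$
the intersection of the special cycle of $u$ with the fixed locus of $g$. When $r=1$ and $\{u,u\}=1$, this is the intersection in the AFL. A point $x\in\II(k)$ gives $W$-lattices $A'\subseteq A$ in $C\otimes_EK$ with $\dim_kA/A'=r$. We write $\RR$ for the complete local ring of $\II$ at $x$.

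Suppose that $(g,u)$ is \emph{regular semisimple}, i.e., that $u,gu,\dots,g^{n-1}u$ span a lattice $L$ in $C$. Then $L_W\subseteq A'\subseteq A\subseteq L^\vee_W$. Let $B$ be the image of $\oo_E[g]$ in $\End(L^\vee/L)$. The ring $B_W$ is a product of Artinian local rings $B_\lambda$, indexed by the eigenvalues $\lambda\in k^\times$ of $g$ on $(L^\vee/L)\otimes k$. The modules $M=A/L_W$ and $M'=A'/L_W$ decompose accordingly. Put
$$m_\lambda=\mathrm{length}\,B_\lambda,\qquad c_\lambda=\mathrm{length}\,M_\lambda,\qquad d_\lambda=\mathrm{length}\,M'_\lambda,\qquad r_\lambda=c_\lambda-d_\lambda.$$
The eigenvalues are permuted by $\lambda\mapsto\lambda^-:=\lambda^{-1/q}$. Let $\Sigma$ be the union of the orbits which contain some $\lambda$ with $r_\lambda>0$.

We call $x$ \emph{principal} if $B_\lambda$ is a principal ideal ring for all $\lambda\in\Sigma$. Every point is principal if $(g,u)$ is \emph{minuscule}, i.e., if $\pi L^\vee\subseteq L$. The same is true if $\oo_E[g]$ is a maximal order, and then the exponent of $L^\vee/L$ can be arbitrarily large. At a principal point we choose, as in \S\ref{ss:CM}, presentations
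$$B_\lambda=W[T]/(\phi_\lambda,T^{m_\lambda})\qquad(\lambda\in\Sigma),$$
where $T$ comes from a self-adjoint element of $B$, and $\phi_\lambda=\sigma(\phi_{\lambda^-})$ is an Eisenstein polynomial of degree $e_\lambda\le m_\lambda$. For a monic polynomial $f$, let $\psi(f)$ be the monic polynomial whose roots are the $q$-th powers of the roots of $f$.

\begin{thmA}
Let $(g,u)$ be regular semisimple and let $x\in\II(k)$ be principal. For $\lambda\in\Sigma$, let $f_\lambda$ and $h_\lambda$ be generic monic polynomials in $T$ of degrees $d_\lambda$ and $r_\lambda$. Then $\RR$ is the quotient of the power series ring over $W$ in their non-leading coefficients by the relations
$$f_\lambda\cdot h_\lambda\cdot\psi(f_{\lambda^-})=T^{m_\lambda},\qquad h_\lambda\mid\phi_\lambda\qquad(\lambda\in\Sigma).$$
\end{thmA}

Recall that the cohomology ring $H^*(\Gr(r,c))$ of the complex Grassmannian classifies the monic divisors of $T^c$ of degree $r$. For $r=1$ and coefficients in $k$, it is $k[X]/X^c$.

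\begin{corA}
Keep the assumptions of Theorem A.
\begin{enumerate}
\item If $r=1$ and $r_\lambda=1$, then $\RR\cong W[X]/(\phi_\lambda(X),X^c)$ with $c=(m_\lambda+1)/2$. In the minuscule case this is $k[X]/X^c$.
\item If $(g,u)$ is minuscule, then $\RR$ is a complete intersection over $k$ of length $\prod_\lambda\binom{c_\lambda}{r_\lambda}$. It has a filtration whose graded ring is $\bigotimes_\lambda H^*(\Gr(r_\lambda,c_\lambda),k)$.
\item Suppose that $q\ge c_\lambda$ for all $\lambda\in\Sigma$, or that $q\ge e_\lambda$ for all $\lambda\in\Sigma$. (The latter holds if $q\ge n$.) Then $\RR$ classifies the families $(h_\lambda)$ such that $h_\lambda$ divides both $\phi_\lambda$ and $T^{c_\lambda}$, and
$$\mathrm{length}\,\RR=\sum_{i\ge0}\ \prod_{\lambda\in\Sigma}\binom{\dim_k\pi^iM_\lambda/\pi^{i+1}M_\lambda}{r_\lambda}.$$
In the minuscule case, $\RR$ is then isomorphic to the graded ring in (2).
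\item Suppose that $(g,u)$ is minuscule, $\Sigma=\{\lambda\}$, $c_\lambda\ge q+4$ and $3\le r\le c_\lambda-3$. Then the $k$-algebra $\RR$ is not isomorphic to $H^*(\Gr(r,c_\lambda),k)$.
\end{enumerate}
\end{corA}

Thus the hypothesis $p>c$ of \cite{LZ} is superfluous in signature $(1,n-1)$. In higher signature its analogue is needed, and by (4) the bound $q\ge c_\lambda$ is optimal up to the additive constant $3$. We also show that, for $r=1$ and any regular semisimple $(g,u)$, every point whose local ring has length less than $q$ is principal (Proposition \ref{prop:converse}).

Our second result has no hypothesis on $g$, $u$ or $x$. Choose a basis of $A$ in which $A'=\pi W^r\oplus W^s$, and let $G$ be the Gram matrix of the $\sigma$-sesquilinear extension of $\{\cdot,\cdot\}$. Let $t$ be an $r\times s$ matrix of variables. Extend $\sigma$ to $K[[t]]$ by $t_{ij}\mapsto t_{ij}^q$, and put $\theta(Y)=\sigma(Y^\top)^{-1}$. Define
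$$b=\begin{pmatrix}1_r&t\\0&1_s\end{pmatrix}(G^\top)^{-1},\qquad b_j=b\,\theta(b)\cdots\theta^{j-1}(b),\qquad \Pi=\lim_{j\to\infty}b_j(t)\,b_j(0)^{-1},$$
the limit being $t$-adic. For a column $X$ of size $r$ and an $r\times s$ matrix $Y$, define
$$\Log_1(X)=\sum_{j\ge0}(b_{2j})_{11}\,X^{(q^{2j})},\qquad \Log_2(Y)=\sum_{j\ge0}(b_jY_jb_j^{-1})_{12}.$$
Here the outer subscripts refer to blocks, and $(q^j)$ is the entrywise power. The matrix $Y_j$ is $\left(\begin{smallmatrix}0&Y^{(q^j)}\\0&0\end{smallmatrix}\right)$ for even $j$, and the transpose of this for odd $j$. Let $\Exp_1$ and $\Exp_2$ be the inverse maps (see \S\ref{ss:fixed}).

\begin{thmB}
The series $\Log_1$ and $\Log_2$ are the logarithms of formal group laws over $W[[t]]$. For any $u\in C$, $g\in\mathrm U(C)$ and $x\in\II(k)$, the entries of
$$\Exp_1\big((\Pi u)_1\big),\qquad \Exp_2\big((\Pi(g+g^{-1})\Pi^{-1})_{12}\big),\qquad \Exp_2\big((\Pi\,\delta(g-g^{-1})\Pi^{-1})_{12}\big)$$
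lie in $W[[t]]$, and $\RR$ is the quotient of $W[[t]]$ by the ideal which they generate.
\end{thmB}

The equations of Theorem B are power series. At non-principal points we obtain neither a polynomial presentation nor a formula for the length.

\subsection{Novelty of the proof}

\subsubsection{Theorem A}
The arguments of \cite{LZ, HLZ} take place on a Deligne--Lusztig variety over $k$, which is not available when $\pi\neq0$ in $\RR$. We first observe that $\II$ depends only on $L$ and on the action of $g$ on $L^\vee/L$. At a principal point this allows us to replace $\oo_E[g]$ by a maximal order, even in the minuscule case. The main step is then to write down the universal display with complex multiplication by this order. For this we lift a monic polynomial $\prod(T-a_i)$ to the polynomial $\prod(T-[a_i])$ over the Witt vectors. This lift is multiplicative and turns Frobenius into $\psi$, so the lifting of a homomorphism becomes a factorization of $T^{m_\lambda}$. Only square-zero thickenings are used, which is why no bound on $p$ appears.

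\subsubsection{Theorem B}
A homomorphism of displays is a fixed vector of a divided Frobenius. We solve the fixed point equation over the whole deformation space up to a Teichm\"uller error term. The error term is the local equation, and we compute it from ghost components.

\subsubsection{}
For $r=1$ and a maximal order, the length in Corollary A(1) goes back to Gross \cite{Gr}, Howard \cite{Ho} and Mihatsch \cite{Mi}. The point of Theorem A is that it holds for all $r$. That the fixed scheme of a regular unipotent element recovers a cohomology ring is a theme of Akyildiz--Carrell \cite{AC}. The matrix $\Pi$ is the usual period matrix, as in Gross--Hopkins \cite{GH}. The formal groups in Theorem B are modelled on Serre--Tate theory and on the formal Brauer group of Artin--Mazur \cite{AM}. Their construction follows Zink \cite{Zi}, with a nilpotence condition like that of \cite{BP}.

\subsection{Structure of the paper}
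Section \ref{s:RZ} fixes notation for displays and Rapoport--Zink spaces and studies the invariants of a point. Theorem B is proved in \S\ref{s:B}. Theorem A is proved in \S\ref{s:A}, independently of Theorem B. Corollary A is deduced in \S\ref{s:R}.

\section{Unitary Rapoport--Zink spaces}\label{s:RZ}

\subsection{Displays}
Let $\Art$ be the category of Artinian local $W$-algebras with residue field $k$. A proper ideal $\fa$ of $R\in\Art$ is \emph{small} if $\mm_R\fa=0$. Let $\WW(R)$ be the ring of Witt vectors relative to $(\oo_F,\pi)$. It has ghost components $\gh_i(\xi)=\sum_{j\le i}\pi^j\xi_j^{q^{i-j}}$, a Frobenius $\sigma$ and a Verschiebung $V$, with $\sigma V=\pi$ and $\sigma[a]=[a^q]$. It is a local ring, and a $W$-algebra through the map $W\to\WW(W)$ with ghost components $\sigma^i$. Put $I_R=V\WW(R)$.

\begin{lem}\label{lem:witt}
Let $\fa\subseteq R$ be small. Addition in $\WW(\fa)$ is componentwise, and $\xi\cdot(a_i)_i=(\gh_i(\xi)a_i)_i$ for $\xi\in\WW(R)$. The ideal $\WW(\fa)$ is killed by $\sigma$ and by the maximal ideal of $\WW(R)$. For $z\in\mm_R$ and $a\in\fa$ we have $[z+a]=[z]+[a]$.
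\end{lem}

\begin{proof}
On Witt vectors with components in a square-zero ideal we have $\gh_i=\pi^ia_i$. Comparing ghost components in the universal case, we get the first sentence, together with $\sigma((a_i)_i)=(\pi a_{i+1})_i$ and $[z+a]-[z]=((q/\pi)^iz^{q^i-1}a)_i$. Now use $\mm_R\fa=0$.
\end{proof}

A \emph{display} over $R$ is a tuple $(P,Q,\Fr,\Fd)$. Here $P$ is a finite free $\WW(R)$-module, and $I_RP\subseteq Q\subseteq P$ is a submodule with $P/Q$ free over $R$. The maps $\Fr:P\to P$ and $\Fd:Q\to P$ are $\sigma$-linear, $\Fd(Q)$ generates $P$, and $\Fd(V\xi\cdot y)=\xi\,\Fr y$. One has $\Fr=\pi\Fd$ on $Q$. A principal polarization is a perfect alternating form on $P$ with $\langle y,z\rangle=V\langle\Fd y,\Fd z\rangle$ for $y,z\in Q$. We use two standard facts (\cite{Zi}, \cite{ACZ}, \cite[\S3.1]{KRZ}).
\begin{itemize}
\item[(D1)] Strict formal $p$-divisible $\oo_F$-modules $X$ over $R\in\Art$ are equivalent to nilpotent displays, compatibly with base change, and $\Lie X=P/Q$. Nilpotence depends only on the reduction to $k$.
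\item[(D2)] Let $\fa\subseteq R$ satisfy $\pi\fa=\fa^q=0$, and give it the zero $\oo_F$-divided powers. A nilpotent display over $R/\fa$ determines functorially a free $R$-module $\mathbb D(R)$, which is identified with $P/I_RP$ for each lift to $R$. Through $\Fil=Q/I_RP$, the lifts correspond bijectively to the direct summands of $\mathbb D(R)$ lifting the Hodge filtration. A homomorphism lifts if and only if it respects these summands, and the lift is then unique.
\end{itemize}

\subsection{The space $\RZ$}\label{ss:N}
The formal scheme $\RZ$ classifies principally polarized strict formal $\oo_F$-modules $X$ of relative height $2n$, with a compatible $\oo_E$-action of signature $(r,s)$ and a quasi-isogeny modulo $\pi$ to a fixed supersingular object of the same kind. It is formally smooth over $W$ of relative dimension $rs$ (see \cite[\S2]{Mi}). Its completion at $x\in\RZ(k)$ is the deformation functor of $X_x$ with its additional structure.

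The $\oo_E$-action gives gradings $P=P_0\oplus P_1$ and $Q=Q_0\oplus Q_1$, for which $\Fr$ and $\Fd$ are odd and each $P_i$ is isotropic. The module $\Lie_0X=P_0/Q_0$ has rank $r$. In (D2), the additional structure lifts exactly when $\Fil=\Fil_0\oplus\Fil_1$ with $\Fil_1$ the annihilator of $\Fil_0$ in $\mathbb D_1(R)$. So lifts of points of $\RZ$ correspond to lifts of $\Fil_0$.

\subsection{Special homomorphisms}\label{ss:special}
The object $\bar Y$ of signature $(0,1)$ has a display with basis $1_0,1_1$, where $Q_0=P_0$, $Q_1=I_RP_1$, $\Fd1_0=1_1$, $\Fr1_1=1_0$ and $\langle1_0,1_1\rangle=\delta$. Evaluation at $1_0$ gives
\begin{equation}\label{eq:hom}
\Hom_{\oo_E}(\bar Y,X)=\{v\in Q_0:\Phi v=v\},\qquad\Phi:=\Fr\circ\Fd.
\end{equation}
Let $N_0\oplus N_1$ be the isocrystal of the framing object. The operator $\Phi$ has slope zero on $N_0$. We put $C=N_0^\Phi$, so that $N_0=C\otimes_EK$. The $\sigma$-sesquilinear form $\{y,z\}=\delta^{-1}\langle y,\Fd z\rangle$ on $N_0$ is Hermitian on $C$. The algebra of $E$-linear quasi-endomorphisms of the framing object is $\End_E(C)$, and Rosati adjoints are adjoints for $\{\cdot,\cdot\}$ (cf. \cite{KR}).

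For $x\in\RZ(k)$ we put $A=P_0$ and $A'=Q_0$. Since $\Fd A'=P_1$, the pairing
\begin{equation}\label{eq:perfect}
\{\cdot,\cdot\}:A\times A'\to W
\end{equation}
is perfect.

\subsection{Special cycles}
For an element or a subset $S$ of $C$ or of $\End_E(C)$, let $\mathcal Z(S)\subseteq\RZ$ be the closed formal subscheme on which the corresponding quasi-homomorphisms are homomorphisms. For $g\in\mathrm U(C)$ we have $\RZ^g=\mathcal Z(g)=\mathcal Z(g^{-1})$, since $g^{-1}$ is the adjoint of $g$.

\begin{lem}\label{lem:factor}
Let $L\subseteq C$ be a lattice and let $y\in\End_E(C)$ satisfy $yL^\vee\subseteq L$. Over $\mathcal Z(L)$, the element $y$ is an endomorphism of $X$, and it kills $\Lie_0X$.
\end{lem}

\begin{proof}
The map $y$ is a sum of maps $\{\cdot,v'\}v$ with $v,v'\in L$. Such a map is the composite of the adjoint $X\to\bar Y$ of $v'$ with $v:\bar Y\to X$. Moreover $\Lie_0\bar Y=0$.
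\end{proof}

\begin{rem}
In particular $\pi^a$ kills $\oo_{\mathcal Z(L)}$ whenever $\pi^aL^\vee\subseteq L$. For $r=1$ this is \cite[Conjecture 1.5]{RTZ}.
\end{rem}

\subsection{Invariants of a point of the intersection}
Let $(g,u)$ be regular semisimple and $x\in\II(k)$. Since $gA=A$, the characteristic polynomial of $g$ is integral with unit constant term. So $L=\oo_E[g]u$, the ring $\oo_E[g]$ is stable under adjoints, and $\II=\mathcal Z(L)\cap\RZ^g$. We have $L_W\subseteq A'$, and hence $A\subseteq L^\vee_W$ by \eqref{eq:perfect}.

The monogenic ring $\oo_E[g]$ is Gorenstein, so $L^\vee$ is free of rank one over it, as is $L$ (cf. \cite[Lemma 5.3]{RTZ}). Hence $D=L^\vee/L$ is free of rank one over $B$, and each $B_\lambda$ is the quotient of a two-dimensional regular local ring by two elements. In particular $B_\lambda$ is Gorenstein. We identify submodules of $D_W$ with ideals of $B_W$.

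Let $B_0\subseteq B$ be the ring of self-adjoint elements. By Galois descent $B=B_0\otimes_{\oo_F}\oo_E$, so $B_W=B_0\otimes_{\oo_F}W$. The automorphism $\sigma=1\otimes\sigma$ of $B_W$ sends $g$ to $g^{-1}$, and so maps $B_{\lambda^-}$ onto $B_\lambda$.

\begin{lem}\label{lem:dual}
We have $M_\lambda=\Ann(\sigma M'_{\lambda^-})$ and $c_\lambda+d_{\lambda^-}=m_\lambda=m_{\lambda^-}$. If $r=1$ and $r_\lambda=1$, then $\nu=\#\Sigma$ is odd, $M_\lambda=\Ann(\sigma^\nu M'_\lambda)$, and $c_\lambda=(m_\lambda+1)/2$.
\end{lem}

\begin{proof}
The perfect pairing $D_W\times D_W\to K/W$ satisfies $\{y,az\}=\{\sigma(a)y,z\}$ for $a\in B_W$. By \eqref{eq:perfect}, $M$ is the left annihilator of $M'$. This gives the first sentence. If $r=1$, then $M_\mu=M'_\mu$ for $\mu\ne\lambda$. Going around the orbit, we obtain $M_\lambda$ from $\sigma^\nu M'_\lambda$ by taking annihilators $\nu$ times. Since $\Ann\circ\Ann$ is the identity and $c_\lambda=d_\lambda+1$, the integer $\nu$ is odd and $c_\lambda+d_\lambda=m_\lambda$.
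\end{proof}

\section{Local equations of special cycles and fixed loci}\label{s:B}

\subsection{The universal deformation}\label{ss:univ}
Fix $x\in\RZ(k)$ and a basis of $A$ as in Theorem B. Put $\mathcal S=W[[t]]$ and $\mu=\mathrm{diag}(\pi1_r,1_s)$. By \eqref{eq:perfect} we have $G\mu\in\GL_n(W)$, so $b\in\GL_n(W[t])\mu$. Choose the basis of $P_1$ for which $\langle y,z\rangle=\delta y^\top z$ on $P_0\times P_1$. At $x$ we then have $\Fr=b(0)\sigma$ on $P_1$ and $\Fr=\pi(b(0)^\top)^{-1}\sigma$ on $P_0$.

For a matrix over $W[t]$, brackets denote the substitution $t_{ij}\mapsto[t_{ij}]$. Over $\mathcal S$ we define
$$P_0=P_1=\WW(\mathcal S)^n,\qquad Q_0=I_{\mathcal S}^{\oplus r}\oplus\WW(\mathcal S)^s,\qquad Q_1=\WW(\mathcal S)^r\oplus I_{\mathcal S}^{\oplus s},$$
with $\Fr=[b]\sigma$ on $P_1$, $\Fr=[\pi(b^\top)^{-1}]\sigma$ on $P_0$, $\Fd=\pi^{-1}\Fr$, and the same pairing. This is a polarized display deforming that of $x$.

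Let $t$ take values in the maximal ideal of $k[\epsilon]/\epsilon^2$. As in \cite[\S2.2]{Zi}, the matrix $\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ identifies the module $\mathbb D_0$ of the constant deformation with that of our display, so that $\Fil_0$ becomes $\{(y_1,y_2):y_1+ty_2=0\}$. Thus $\operatorname{Spf}\mathcal S\to\widehat\RZ_x$ is bijective on tangent spaces. By formal smoothness it is an isomorphism.

\subsection{A fixed point equation}\label{ss:fixed}
We treat two cases at once. In each, $H=H^-\oplus H^+$ is a free $W$-module with a basis, and $\Theta$ is an automorphism of $H\otimes K[t]$.
\begin{enumerate}
\item $H=W^n\oplus W^n$, the summand $H^-$ consists of the first $r$ coordinates, and $\Theta(v_0,v_1)=(bv_1,(b^\top)^{-1}v_0)$.
\item $H=\mathrm M_n(W)$, the summand $H^-$ is the upper right $r\times s$ block, and $\Theta(y)=by^\top b^{-1}$.
\end{enumerate}
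Since $b\in\GL_n(W[t])\mu$, the maps $\Psi^-=\pi\Theta|_{H^-}$ and $\Psi^+=\Theta|_{H^+}$ have entries in $W[t]$. For a complete local $\mathcal S$-algebra $R$ with residue field $k$, put
$$\Fil_R=I_RH^-\oplus\WW(R)H^+,\qquad\varphi:\Fil_R\to\WW(R)H,\quad Vy+z\mapsto[\Psi^-]y+[\Psi^+]\sigma(z).$$

In case (1) we have $\varphi(v_0,v_1)=(\Fr v_1,\Fd v_0)$. By \eqref{eq:hom}, the fixed vectors are the special homomorphisms over $R$. In case (2), a self-adjoint graded endomorphism of $P$ is a pair $(y,y^\top)$, and it preserves $Q$ if and only if $y\in\Fil_R$. It commutes with $\Fd$ on $Q_1$ if and only if $\varphi(y)=y$, and the condition on $Q_0$ is the transposed equation. So the fixed vectors are the self-adjoint $\oo_E$-linear endomorphisms over $R$.

Put $\Theta_j=\Theta\,\sigma(\Theta)\cdots\sigma^{j-1}(\Theta)$. For a power series over $K$, let $\ord(\sum a_It^I)=\inf(v_\pi(a_I)+|I|)$. Since $\Phi$ has slope zero, the matrices $\Theta_j(0)$ are bounded. So the integral matrix $\pi^j\Theta_j$ vanishes modulo $\mm_{\mathcal S}$ for some $j$, and therefore
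\begin{equation}\label{eq:nilp}
\ord(\pi^j\Theta_j)\longrightarrow\infty.
\end{equation}
For $Z\in H^-\otimes K[[t]]$ with $\ord Z\ge1$, put
$$\Log Z=\sum_{j\ge0}\pr^-\Theta_jZ^{(q^j)},$$
where $\pr^-$ is the projection to $H^-$. This is $\Log_1$ in case (1) and $\Log_2$ in case (2). For $j\ge1$, the $j$-th term of $\Log Z-\Log Z'$ has order at least $\ord(Z-Z')+q^j-1-j\geq\ord(Z-Z')+1$. By the contraction principle, $\Log$ is a bijection of $\{\ord\ge1\}$ onto itself. We denote its inverse by $\Exp$.

\begin{lem}\label{lem:solve}
Let $R$ be a complete Noetherian local $\mathcal S$-algebra with residue field $k$. Let $\bar v\in\Fil_k$ be fixed by $\varphi$, and let $\xi\in\WW(\mm_R)H$. There is a unique pair $(v,Z)$, with $v\in\Fil_R$ lifting $\bar v$ and $Z\in\mm_RH^-$, such that
\begin{equation}\label{eq:solve}
v+[Z]=\varphi(v)+\xi.
\end{equation}
Here $[Z]$ is the entrywise Teichm\"uller lift.
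\end{lem}

\begin{proof}
We may assume that $R\in\Art$ and, by induction, that the lemma holds modulo a small ideal $\fa$. Lift the solution arbitrarily, so that \eqref{eq:solve} holds up to an element of $\WW(\fa)H$. The other lifts are $(v+v',Z+Z')$, and they correspond bijectively to the elements $\zeta=v'+[Z']$ of $\WW(\fa)H$.

By Lemma \ref{lem:witt}, this change of lift adds $\zeta-[\pi\Theta]S(\zeta)$ to $v+[Z]-\varphi(v)$, where $S(a_0,a_1,\dots)=(a_1,a_2,\dots)$. The shift $S$ is $\sigma$-linear on $\WW(\fa)$, so $([\pi\Theta]S)^j=[\pi^j\Theta_j]S^j$. This is zero for large $j$, by \eqref{eq:nilp} and Lemma \ref{lem:witt}. Hence $1-[\pi\Theta]S$ is bijective, and exactly one lift is a solution.
\end{proof}

\begin{lem}\label{lem:log}
If $R$ is $\mathcal S$ or a power series ring over $\mathcal S$, then in Lemma \ref{lem:solve}
$$\Log Z=\pr^-\Big(\lim_j\Theta_j(t)\Theta_j(0)^{-1}\bar v\Big)+\sum_{j\ge0}\pr^-\Theta_j\gh_j(\xi).$$
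\end{lem}

\begin{proof}
The $j$-th ghost component of \eqref{eq:solve} reads $\gh_j(v)+Z^{(q^j)}=\sigma^j(\Theta)\gh_{j+1}(v)+\gh_j(\xi)$. Multiplying by $\Theta_j$ and summing, we get
$$\gh_0(v)+\sum_{j<J}\Theta_jZ^{(q^j)}=\Theta_J\gh_J(v)+\sum_{j<J}\Theta_j\gh_j(\xi).$$
We have $\pr^-\gh_0(v)=0$. View $\bar v$ in $\WW(R)H$ through $W\to\WW(R)$. Then $v-\bar v\in\WW(\mm_R)H$ and $\gh_J(\bar v)=\sigma^J(\bar v)=\Theta_J(0)^{-1}\bar v$. Also $\gh_J(\WW(\mm_R))\subseteq\mm_R^{J+1}$. By \eqref{eq:nilp}, the orders of $\Theta_J\gh_J(v-\bar v)$ and $\Theta_J\gh_J(\xi)$ tend to infinity. Now let $J\to\infty$ coefficient by coefficient.
\end{proof}

\subsection{Proof of Theorem B}

\begin{thm}\label{thm:B}
The series $\Log_1$ and $\Log_2$ are logarithms of formal group laws over $\mathcal S$. Let $u\in C$, and let $y\in\End_E(C)$ be self-adjoint. If $x\in\mathcal Z(u)(k)$, then the entries of $\Exp_1((\Pi u)_1)$ lie in $\mathcal S$ and generate the ideal of $\mathcal Z(u)$. If $x\in\mathcal Z(y)(k)$, then the same holds for $\Exp_2((\Pi y\Pi^{-1})_{12})$ and $\mathcal Z(y)$.
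\end{thm}

\begin{proof}
Apply Lemmas \ref{lem:solve} and \ref{lem:log} to $R=\mathcal S[[Z',Z'']]$, $\bar v=0$ and $\xi=[Z']+[Z'']$. We obtain an integral series $Z$ with $\Log Z=\Log Z'+\Log Z''$. By uniqueness it vanishes at $Z'=Z''=0$. This is the group law.

Next take $R=\mathcal S$ and $\xi=0$, and let $\bar v$ be $(u,\Fd u)$ in case (1) and $y$ in case (2). By Lemma \ref{lem:log}, $\Log Z$ equals $(\Pi u)_1$, respectively $(\Pi y\Pi^{-1})_{12}$. By the uniqueness in Lemma \ref{lem:solve}, $\bar v$ lifts to a fixed vector over an Artinian quotient of $\mathcal S$ if and only if $Z$ vanishes in that quotient. Finally, any lift of $y$ is self-adjoint, by the uniqueness in (D2).
\end{proof}

Since $p$ is odd, $\RZ^g=\mathcal Z(g+g^{-1})\cap\mathcal Z(\delta(g-g^{-1}))$, and both of these elements are self-adjoint. So Theorem B follows from Theorem \ref{thm:B}.

\section{The local ring at a principal point}\label{s:A}

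Throughout this section, $(g,u)$ is regular semisimple and $x\in\II(k)$ is principal. We write $f=(f_\lambda)_{\lambda\in\Sigma}$ for families, and $T^{\underline m}=(T^{m_\lambda})_\lambda$, and similarly for $\underline c$, $\underline d$, $\underline r$.

\subsection{Reduction to complex multiplication}\label{ss:CM}
The orbits in $\Sigma$ correspond to local factors of $B_0$, and these factors are principal ideal rings. Such a factor is an algebra over the ring of integers $\oo_1$ of the unramified extension of $F$ with the same residue field. Let $\varpi$ generate its maximal ideal, and let $e$ be the length of its quotient by $\pi$. The factor is spanned over $\oo_1$ by $1,\dots,\varpi^{e-1}$, and $\varpi^e$ is $\pi$ times a unit. So $\varpi$ satisfies an Eisenstein polynomial $\phi\in\oo_1[T]$ of degree $e$.

Let $\oo$ be the product of the discrete valuation rings $\oo_1[T]/\phi$ over the orbits in $\Sigma$, and put $\oo'=\oo\otimes_{\oo_F}\oo_E$. Then
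$$\oo\otimes_{\oo_F}W=\prod_{\lambda\in\Sigma}W[T]/\phi_\lambda,\qquad B=(\oo'/T^{\underline m})\times B_2$$
for some ring $B_2$. These are the presentations used in \S\ref{ss:main}. In the minuscule case we take $\phi_\lambda=T^{m_\lambda}-\pi$. Let $D=D_1\oplus D_2$ be the corresponding orthogonal decomposition. Fix a generator $\tau$ of the $\oo$-module $\Hom(\oo,\oo_F)$, and keep the same letter for its base changes.

\begin{lem}\label{lem:lattice}
Let $L_1$ be a Hermitian lattice with $L_1\subseteq\pi L_1^\vee$. Every embedding $L_1^\vee/L_1\to L^\vee/L$ which preserves the $E/\oo_E$-valued forms is induced by an isometry of $L_1$ onto an orthogonal direct summand of $L$.
\end{lem}

\begin{proof}
The lattice $L_1^\vee$ has an orthogonal basis. Take a member of it, scaled to have norm $\pi^{-a}$ with $a\ge1$, and lift its image in $L^\vee/L$ to $y\in L^\vee$. Then $\pi^ay\in L$ and $\{y,y\}\in\pi^{-a}+\oo_F$. The norm maps $1+\pi^a\oo_E$ onto $1+\pi^a\oo_F$, so we can arrange that $\{y,y\}=\pi^{-a}$ without changing $y$ modulo $L$. For $z\in L$, the vector $z-\{z,y\}\pi^ay$ lies in $L\cap y^\perp$. Hence $L=\oo_E\pi^ay\oplus(L\cap y^\perp)$. The other basis vectors map into the discriminant module of $L\cap y^\perp$, and we conclude by induction.
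\end{proof}

Identify $D_1$ with $\oo'/T^{\underline m}$. Its form is perfect and $\oo$ acts by self-adjoint maps, so the form is $(y,z)\mapsto\tau(T^{-\underline m}\varepsilon y\bar z)$ for some $\varepsilon\in\oo^\times$. The same formula makes $L_1=T^{\underline m}\oo'$ a Hermitian lattice with dual $\oo'$. Since $m_\lambda\ge e_\lambda$, Lemma \ref{lem:lattice} applies. We get $L=L_1\oplus L_2$ with $L_i^\vee/L_i=D_i$. The ring $\oo'\times\oo_E$ now acts on $L$ and $L^\vee$, and it acts on $D$ through $B$.

By Lemma \ref{lem:factor}, whether an endomorphism of $C$ preserving $L$ and $L^\vee$ lifts at a point of $\mathcal Z(L)$ depends only on its action on $D$. Hence $\oo'\times\oo_E$ acts on $X$ over $\II$. Its idempotents give a polarized decomposition $X=X_1\times X_2$.

\begin{prop}\label{prop:CM}
The ring $\RR$ pro-represents the deformations of $X_{1,x}$, with its polarization and its $\oo'$-action, to which all elements of $L_1$ lift.
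\end{prop}

\begin{proof}
The module $A/A'=M/M'$ is supported on $\Sigma$, so $\Lie_0X_{2,x}=0$. By (D2), $X_{2,x}$ has a unique deformation $X_2$, and all its $\oo_E$-linear endomorphisms and special homomorphisms lift. It remains to check that any $X_1$ as in the statement gives a point $X_1\times X_2$ of $\II$. This point lies in $\mathcal Z(L)$. On $D$, the element $g$ acts like a pair $(a,g_2)$, where $a\in\oo'$ and $g_2$ is the component of $g$ in $\End(X_{2,x})$. The pair lifts, and hence so does $g$.
\end{proof}

In the rest of this section we replace $X$ by $X_1$ and $L$ by $L_1$.

\subsection{Teichm\"uller lifts of polynomials}\label{ss:poly}
For indeterminates $a_i$, the Witt components of the coefficients of $\prod(T-[a_i])$ are symmetric polynomials in the $a_i$ over $\oo_F$. So the rule $\prod(T-a_i)\mapsto\prod(T-[a_i])$ attaches to every monic $f\in R[T]$ a monic lift $[f]\in\WW(R)[T]$, functorially in $R$. For families we put $(\psi f)_\lambda=\psi(f_{\lambda^-})$. In the ring
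$$\mathbb O_R:=\oo\otimes_{\oo_F}\WW(R)=\prod_{\lambda\in\Sigma}\WW(R)[T]/\phi_\lambda$$
we then have $[ff']=[f][f']$ and $\sigma[f]=[\psi f]$.

The coefficients of $\psi(f)$ are integral polynomials in those of $f$, congruent modulo $p$ to their $q$-th powers. Their partial derivatives are therefore divisible by $p$. This gives:
\begin{equation}\label{eq:psi}
\text{if $\fa$ is small, then $\psi(f)$ depends only on $f$ modulo $\fa$.}
\end{equation}

Let $R\in\Art$. Call a monic polynomial $f$ \emph{distinguished} if $\check f:=f/T^{\deg f}$ lies in the group $1+T^{-1}\mm_R[T^{-1}]$. The operation $\psi$ induces an endomorphism of this group, which is nilpotent by \eqref{eq:psi}. Let $h$ be a distinguished family of degree $\underline r$. The equation $\Omega\cdot\psi\Omega=\psi\check h$ then has the unique solution
\begin{equation}\label{eq:Omega}
\Omega=\prod_{i\ge1}(\psi^i\check h)^{(-1)^{i-1}}=1+\omega_1T^{-1}+\omega_2T^{-2}+\cdots.
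\end{equation}
Let $w$ be the polynomial part of $T^{\underline c}\Omega$. By a \emph{solution} for $h$ we mean a distinguished family $f$ of degree $\underline d$ with $f\cdot h\cdot\psi f=T^{\underline m}$.

\begin{lem}\label{lem:poly}\leavevmode
\begin{enumerate}
\item Let $\fa$ be small (possibly zero), and let $f$ be a distinguished family of degree $\underline d$ which is a solution modulo $\fa$. Then $fh\equiv w\pmod\fa$, and
$$\psi(h\cdot\psi f)=w,\qquad w\cdot\psi f=T^{\underline m}.$$
\item A solution exists if and only if $h\mid w$. It is then equal to $w/h$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Modulo $\fa$, the product $\check f\check h$ satisfies the equation defining $\Omega$, so $\check f\check h\equiv\Omega$. By \eqref{eq:psi} we get $\psi\check f\cdot\psi\check h=\psi\Omega$, that is, $\psi\check f=\Omega^{-1}$. Hence $\psi(\check h\cdot\psi\check f)=\psi\check h/\psi\Omega=\Omega$. By Lemma \ref{lem:dual}, $\psi(h\cdot\psi f)$ has degree $\underline c$. So $T^{\underline c}\Omega$ is this polynomial, and all three assertions follow.

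(2) By (1) with $\fa=0$, a solution satisfies $fh=w$. Conversely suppose that $h\mid w$, and put $f=w/h$. If $R=k$ this is a solution. In general we may assume by induction that it is a solution modulo a small ideal. Then $fh\cdot\psi f=w\cdot\psi f=T^{\underline m}$ by (1).
\end{proof}

\subsection{The universal display with complex multiplication}\label{ss:display}
Let $\mathcal D_\lambda$ be the $W$-algebra classifying the monic divisors $h_\lambda$ of $\phi_\lambda$ of degree $r_\lambda$. It is free of rank $\binom{e_\lambda}{r_\lambda}$ over $W$. It is local and $h_\lambda$ is distinguished, because $\phi_\lambda\equiv T^{e_\lambda}\pmod\pi$. Put $\mathcal D=\bigotimes_\lambda\mathcal D_\lambda$ and $\mathbb O=\mathbb O_{\mathcal D}$. The ring $\mathbb O$ has no $\pi$-torsion.

If $r_\lambda>0$, let $h'_\lambda$ be the quotient in the Euclidean division of $\phi_\lambda$ by $[h_\lambda]$. If $r_\lambda=0$, let $h'_\lambda=V(1)$. In $\mathbb O$ we have $[h]h'=V\rho$ for some $\rho$. The image of $[h]h'$ in $\mathbb O_k=\oo\otimes W$ is $\pi$ times a unit, because $\phi_\lambda$ is Eisenstein. So $\rho$ is a unit. Put $\eta=\sigma[h]$ and $\eta'=\rho^{-1}\sigma(h')$, so that $\eta\eta'=\pi$. Define
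\begin{gather*}
P_i=\mathbb O\ee_i,\qquad Q_0=[h]P_0+I_{\mathcal D}P_0,\qquad Q_1=h'P_1+I_{\mathcal D}P_1,\\
\Fr\ee_0=\eta'\ee_1,\qquad\Fr\ee_1=\eta\ee_0,\qquad\Fd=\pi^{-1}\Fr,\qquad\langle y\ee_0,z\ee_1\rangle=\delta\tau(yz).
\end{gather*}
The quotients $P_0/Q_0=\prod\mathcal D[T]/h_\lambda$ and $P_1/Q_1=\prod\mathcal D[T]/(\phi_\lambda/h_\lambda)$ are free over $\mathcal D$. We have $\Fd([h]\ee_0)=\ee_1$ and $\Fd(h'\ee_1)=\rho\ee_0$. We also have $\langle Q_0,Q_1\rangle\subseteq I_{\mathcal D}$ and $\langle\Fr y,\Fr z\rangle=\pi\sigma\langle y,z\rangle$. So these data form a principally polarized display $\mathcal P_h$ with an $\oo'$-action. After any base change, and for any family $f$ of monic polynomials,
\begin{equation}\label{eq:Phi}
\Phi([fh]\ee_0)=\Fr(\sigma[f]\,\ee_1)=[\psi(h\cdot\psi f)]\,\ee_0.
\end{equation}

\begin{prop}\label{prop:univ}
The display $\mathcal P_h$ is the universal deformation of $X_x$ with its polarization and $\oo'$-action. The vector $\bar v=T^{\underline c}\ee_0$ of its special fiber generates $L$ over $\oo'$.
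\end{prop}

\begin{proof}
We first identify the special fiber. The lattice $A$ is free of rank one over $\oo\otimes W$, which is a product of discrete valuation rings. Choose a generator $\ee_0$, and let $\ee_1$ be the generator of $P_1$ with $\langle y\ee_0,z\ee_1\rangle=\delta\tau(yz)$. Since $A'=T^{\underline r}A$, we have $\Fd(T^{\underline r}\ee_0)=\alpha\ee_1$ for a unit $\alpha$. Multiplying $\ee_0$ by a unit $\beta$ multiplies $\alpha$ by $\beta\sigma(\beta)$. By Lang's theorem we may therefore assume that $\alpha=1$. Then $\Fr$ agrees with the operator of $\mathcal P_h\otimes k$ on $P_0$, and by the polarization also on $P_1$.

Next let $X$ be a deformation over $R\in\Art$. By Nakayama's lemma and a comparison of ranks, $\mathbb D_0(R)$ is free of rank one over $\prod R[T]/\phi_\lambda$. So $\Fil_0=h_X\mathbb D_0(R)$, where $h_X\mid\phi$ is the family of characteristic polynomials of $T$ on the components of $\Lie_0X$. By \S\ref{ss:N} and induction on the length of $R$, the map $X\mapsto h_X$ is injective. It has the section $h\mapsto\mathcal P_h$, so it is bijective.

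Finally, $\bar v$ generates $L_W=T^{\underline c}A$ over $\oo\otimes W$. It is fixed by $\Phi$, by \eqref{eq:Phi} with $f=T^{\underline d}$. So it lies in $L$ and generates $L$ over $\oo'$.
\end{proof}

\subsection{Proof of Theorem A}
By Propositions \ref{prop:CM} and \ref{prop:univ}, $\RR$ pro-represents the families $h\mid\phi$ such that $\bar v$ lifts to a special homomorphism into $\mathcal P_h$. Solutions are unique by Lemma \ref{lem:poly}(2). So Theorem A is equivalent to the following statement.

\begin{thm}\label{thm:A}
Let $R\in\Art$, and let $h\mid\phi$ be a monic family of degree $\underline r$ over $R$. Then $\bar v$ lifts to $\mathcal P_h$ if and only if there is a solution $f$ for $h$. The lift is then $[fh]\ee_0$.
\end{thm}

\begin{proof}
If $f$ is a solution, then $[fh]\ee_0$ lies in $Q_0$ and lifts $\bar v$. It is fixed by $\Phi$, by \eqref{eq:Phi} and Lemma \ref{lem:poly}(1).

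Conversely, let $v\in Q_0$ lift $\bar v$, with $\Phi v=v$. By induction we may assume that a solution exists modulo a small ideal $\fa$. Lift it to a monic family $f$ over $R$. Since lifts of homomorphisms are unique, $v-[fh]\ee_0$ lies in $Q_0\cap\WW(\fa)P$. The map $\Fd$ sends this module into $\WW(\fa)P$, because it commutes with reduction modulo $\fa$. The map $\Fr$ kills $\WW(\fa)P$ by Lemma \ref{lem:witt}. Hence
$$v=\Phi v=\Phi([fh]\ee_0)=[w]\ee_0,$$
by \eqref{eq:Phi} and Lemma \ref{lem:poly}(1). Now $v\in Q_0$ says that $h\mid w$, so a solution exists by Lemma \ref{lem:poly}(2).
\end{proof}

\section{Study of the local ring}\label{s:R}

\subsection{Comparison with Grassmannians}\label{ss:grass}
Let $x$ be principal, and let $W[[h]]$ be the power series ring in the $r$ non-leading coefficients of the $h_\lambda$. Formula \eqref{eq:Omega} defines $w$ over $W[[h]]$, by passage to the limit. By Theorem A and Lemma \ref{lem:poly}(2),
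\begin{equation}\label{eq:R}
\RR=\mathcal S_1/(h\mid\phi),\qquad\text{where }\ \mathcal S_1:=W[[h]]/(h\mid w).
\end{equation}
We compare $\mathcal S_1$ with $\mathcal S_0:=W[[h]]/(h\mid T^{\underline c})=\bigotimes_\lambda H^*(\Gr(r_\lambda,c_\lambda),W)$. Give the coefficient of $T^{r_\lambda-j}$ in $h_\lambda$ the weight $j$. By \eqref{eq:Omega}, all terms of $\omega_j$ have weight at least $qj$.

\begin{lem}\label{lem:gr}
The ring $\mathcal S_1/\pi$ is a complete intersection. Its graded ring for the weight filtration is $\mathcal S_0/\pi$.
\end{lem}

\begin{proof}
The ring is defined by the $r$ coefficients of the remainders of the $w_\lambda$ modulo the $h_\lambda$. Since $qj>j$ for $j\geq 1$, their initial forms are the coefficients of the remainders of the $T^{c_\lambda}$. These $r$ forms in $r$ variables define the finite algebra $\mathcal S_0/\pi$. So they are a regular sequence, and therefore generate the initial ideal.
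\end{proof}

\begin{proof}[Proof of Corollary A(1)--(3)]
(1) Here $h_\lambda=T-X$, and the other members of $h$ are $1$. Since $X^{qj}$ divides $\omega_j$, the element $w_\lambda(X)$ is $X^{c_\lambda}$ times a unit. Now use \eqref{eq:R} and Lemma \ref{lem:dual}.

(2) Over $\mathcal S_1$ we have $h\mid T^{\underline m}$, by Lemma \ref{lem:poly}(2). Since $\phi_\lambda=T^{m_\lambda}-\pi$ and $r\ge1$, the condition $h\mid\phi$ is equivalent to $\pi=0$. So $\RR=\mathcal S_1/\pi$, and Lemma \ref{lem:gr} applies.

(3) We take roots of the $h_\lambda$ in their splitting algebra, which is finite and faithfully flat over the base.

Suppose that $q\ge c_\lambda$ for all $\lambda$. Over $\mathcal S_0$ every root $a$ satisfies $a^q=0$, so $\Omega=1$. Hence $\mathcal S_1$ surjects onto $\mathcal S_0$. The latter is free over $W$, and by Lemma \ref{lem:gr} the $W$-module $\mathcal S_1$ is generated by $\operatorname{rank}\mathcal S_0$ elements. So $\mathcal S_1=\mathcal S_0$.

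Suppose instead that $q\ge e_\lambda$ for all $\lambda$. (Note that $\sum e_\lambda=\operatorname{rank}L_1\le n$.) Let $h\mid\phi$ over $R\in\Art$. Fix $\lambda$, and put $e=e_\lambda$ and $\kappa=\lfloor q/e\rfloor$, so that $\kappa e\ge2$. For $\mu$ in the orbit of $\lambda$, each root $a$ of $h_\mu$ has $a^e$ divisible by $\pi$, and hence $a^q$ divisible by $\pi^\kappa$. By \eqref{eq:Omega} we get $\omega_{j,\lambda}\in\pi^{\kappa j}R$. In $R[T]/h_\lambda$, the element $\pi$ is $T^e$ times a unit and $T$ is nilpotent. So $w_\lambda$ is $T^{c_\lambda}$ times a unit in this ring.

In both cases $\RR=\bigotimes_\lambda\mathcal H_\lambda$, where $\mathcal H_\lambda=\mathcal D_\lambda/J_{c_\lambda}$ and $J_i$ is the ideal of the condition $h_\lambda\mid T^i$. Let $r_\lambda>0$, and write $c_\lambda=\alpha e_\lambda+\beta$ with $0\le\beta<e_\lambda$. Then $J_{c_\lambda}=\pi^\alpha J_\beta$ and $\pi\in J_\beta$. Moreover $\mathcal D_\lambda/J_\beta=H^*(\Gr(r_\lambda,\beta),k)$, which is zero if $\beta<r_\lambda$. Since $\mathcal D_\lambda$ is free of rank $\binom{e_\lambda}{r_\lambda}$, we obtain
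$$\dim_k\pi^i\mathcal H_\lambda/\pi^{i+1}\mathcal H_\lambda=\binom{\dim_k\pi^iM_\lambda/\pi^{i+1}M_\lambda}{r_\lambda}.$$
This also holds when $r_\lambda=0$, since then $\mathcal H_\lambda=W$. The left-hand side is multiplicative under tensor products of finitely generated $W$-modules. Summing over $i$ gives the length.
\end{proof}

\subsection{Small residue fields}

\begin{proof}[Proof of Corollary A(4)]
Write $c=c_\lambda$ and $h=T^r+h_1T^{r-1}+\cdots$. We have
$$\RR=k[[f,h]]/(fh=w),\qquad\mathcal H:=H^*(\Gr(r,c),k)=k[[f,h]]/(fh=T^c).$$
We will show that $\dim\Der_k(\RR)<\dim\Der_k(\mathcal H)$.

In characteristic $p$ the coefficients of $w$ are $q$-th powers, so derivations kill them. Hence $\Der_k(\RR)$ is the kernel of the Sylvester map $(\dot f,\dot h)\mapsto\dot fh+f\dot h$ from $\RR^c$ to $\RR^c$. Its dimension equals that of the cokernel
$$\mathcal T=\RR[a]/(f(a),h(a)).$$
The same holds for $\mathcal H$ and $\mathcal T_0=\mathcal H[a]/(f(a),h(a))$. Give $a$ the weight $1$, and weight the coefficients of $f$ like those of $h$. Then $\mathcal T_0$ surjects onto the graded ring of $\mathcal T$. It suffices to find a nonzero element of the kernel.

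In $\mathcal T$ we have $w(a)=w'(a)=0$, where $w'$ is the derivative in $T$. Also $\omega_j=h_j^q$ up to terms of higher weight. If $p\mid c$, we use the relation $w'(a)=0$. If $p\nmid c$, we use $cw(a)-(a+\omega_1/c)w'(a)=0$. Taking the part of lowest weight, we find that $za^{c-2}$ lies in the kernel, where
$$z=h_1^q\quad\text{if }p\mid c,\qquad z=2h_2^q-\tfrac{c-1}{c}h_1^{2q}\quad\text{if }p\nmid c.$$
The ring $\mathcal T_0$ classifies a double root $a$ of $T^c$ together with a monic divisor of $T^c/(T-a)^2$ of degree $r-1$. So it is free over $k[a]/(a^c,ca^{c-1})$, and $\mathcal T_0/a=H^*(\Gr(r-1,c-2),k)$. It therefore suffices to show that $z\ne0$ in $\mathcal T_0/a$.

In terms of the Chern roots $x_1,\dots,x_{r-1}$, the class $z$ is
$$-\sum_ix_i^q,\qquad\text{respectively}\qquad\frac2c\sum_{i<j}x_i^qx_j^q-\frac{c-1}c\sum_ix_i^{2q}.$$
By the description of Schubert classes as Schur polynomials, multiplication by symmetric polynomials makes $\bigwedge^{r-1}(k[x]/x^{c-2})$ a module over $H^*(\Gr(r-1,c-2),k)$. Our inequalities allow us to choose $r-1$ exponents in $\{0,\dots,c-3\}$ which include $0,1$ and exclude $q,q+1$. Apply $z$ to the wedge of the corresponding monomials. If $p\mid c$, the wedge in which $0$ is replaced by $q$ occurs with coefficient $\pm1$. If $p\nmid c$, the wedge in which $0,1$ are replaced by $q,q+1$ occurs with coefficient $\pm2/c$. So $z\ne0$.
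\end{proof}

\begin{rem}
Such points exist. Let $1\le r\le\min(c,e)$ and $e\le2c-r$, and let $\oo$ be the ring of integers of a totally ramified extension of $F$ of degree $e$. On the special fiber of the display of \S\ref{ss:display}, take $u=T^c\ee_0$ and $g=(1+\delta T)/(1-\delta T)$. Then $\Sigma=\{1\}$, $c_1=c$, $e_1=e$ and $m_1=2c-r$. The pair is minuscule when $e=2c-r$. To get a vector of norm one, take the product with $\bar Y$, let $g$ act on $\bar Y$ by $-1$, and add to $u$ a vector of norm $1-\{u,u\}$ in the new summand.
\end{rem}

\subsection{Non-principal points}

\begin{prop}\label{prop:converse}
Let $r=1$ and let $(g,u)$ be regular semisimple. If $x\in\II(k)$ is not principal, then $\RR$ surjects onto $k[\epsilon]/\epsilon^q$.
\end{prop}

\begin{proof}
Let $\lambda$ be the eigenvalue with $r_\lambda=1$, and let $\mathfrak n$ be the maximal ideal of $B_\lambda$. Then $\mathfrak n$ is not principal, so $m_\lambda\ge3$. We claim that $M_\lambda$ is not cyclic.

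Suppose that $M_\lambda=(a)$, so that $M'_\lambda=\mathfrak na$. By Lemma \ref{lem:dual}, $a$ is not a unit, $\mathfrak na\ne0$, and $\mathfrak na=\Ann(\sigma^{-\nu}a)$. So $B_\lambda/\mathfrak na$ embeds in $B_\lambda$ as a module, and is therefore Gorenstein. Write $B_\lambda=\Lambda/(F_1,F_2)$, where $\Lambda$ is a two-dimensional regular local ring with maximal ideal $(y_1,y_2)$, and lift $a$ to $\Lambda$. By Serre's theorem, a Gorenstein quotient of codimension two is a complete intersection. So the ideal $(F_1,F_2,y_1a,y_2a)$ is generated by two of these four elements. They are not $F_1,F_2$, since $\mathfrak na\ne0$. They are not $y_1a,y_2a$, since the ideal has height two. After renumbering, they are $F_1$ and $y_1a$. Then $a$ is a nonzerodivisor modulo $F_1$, and $y_2a\in(F_1,y_1a)$ gives $y_2\in(F_1,y_1)$. So $\mathfrak n$ is principal, a contradiction.

Thus $M_\lambda/\mathfrak nM_\lambda$ carries two independent linear forms $\ell_0,\ell_1$, where we take $\ell_0$ to vanish on $M'_\lambda$. View them as forms on $A$, and put $R=k[\epsilon]/\epsilon^q$. The kernel of $\ell_0+\epsilon\ell_1$ is a hyperplane in $\mathbb D_0(R)=A\otimes_WR$. It lifts $\Fil_0$, contains $u$, and is stable under $g$. By (D2) it defines a homomorphism $\RR\to R$. This homomorphism is not constant modulo $\epsilon^2$, so it is surjective.
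\end{proof}

\end{document}
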